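# Zero-Loss Points of Degenerate Metrics in Polynomial Time: How Much Overparametrization Is Enough?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that overparametrization by any constant factor makes training tractable, for every polynomial model of polynomially bounded degree with scalar output and complex weights. Suppose that the model is given by an arithmetic circuit of degree $D$, and that its neurovariety has dimension $d$. We give a randomized algorithm that fits arbitrary labels on $N\le d$ random inputs, up to an exponentially small error, in time $(dD)^{O(d/(d-N+1))}$ times a polynomial in the size of the circuit. The exponent is optimal up to a constant factor when $D$ is at least a fixed power of $d$, and the problem becomes NP-hard for $N>d$. The algorithm follows a Brownian motion along algebraic curves in weight space and prunes the weights that become tiny. Its analysis combines potential theory with Bézout's theorem.

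## 1 Introduction

Fitting a polynomial model to data means minimizing a quadratic form over the set of functions that the model computes. The Zariski closure $X$ of this set is called the *neurovariety*. For a small dataset the form is degenerate, with a kernel $K$ whose codimension is the number $N$ of samples.

Marchetti, Connelly, Breiding and Kohn [17] described the complex critical points of a generic form of this kind. They found a change of regime at $N=\dim X$. For $N\le\dim X$ and a generic target $u$, the critical points are the zero-loss points $(K+u)\cap X$, together with finitely many points on a ramification locus.

Behind this geometric picture lies an algorithmic question: *does overparametrization make a zero-loss point easy to find, and how much of it is needed?* Dimension counts predict that such points exist [20], but do not locate them, and training is NP-hard in general [4].

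The positive results that we know of rely on special structure.

- Convergence proofs for gradient descent typically require a tangent kernel that stays well conditioned, as in very wide networks [13].
- For two-layer networks, a linearization argument gives real interpolators with about twice as many parameters as samples [16].
- Complex weights remove the spurious local minima of shallow quadratic networks [14].
- The solutions of Smale's 17th problem [2, 5, 12] concern Gaussian polynomial systems. Their extension to structured systems [6] applies an independent random unitary change of variables to each equation.
- For real Gaussian systems, Montanari and Subag [18] find regimes where solutions exist but a broad class of algorithms misses them.

The equations of a general network are neither Gaussian nor invariant under rotations of the weights, and they can be very badly conditioned.

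In this work, we answer the question over the complex numbers for all polynomial architectures at once: any fixed ratio $N/\dim X<1$ is enough. We use the actual mean-squared error, whose quadric is not generic.

**Example 1.1.** A layer of lightning self-attention [11] sends a matrix of tokens $Z$ to $VZZ^\top AZ$, where $A$ is a product of key and query matrices. Stack $\ell$ such layers and add a linear read-out. The output is a polynomial of degree $O(3^\ell)$ in the tokens and weights. Let $d$ be the dimension of the resulting neurovariety. Generic labels on more than $d$ generic inputs cannot be fitted. We show that any labels on $0.99\,d$ random inputs can be fitted in polynomial time with complex weights, even when $\ell$ grows logarithmically with the width. The proof uses no property of attention other than its degree and the cost of evaluating it. ♢

### 1.1 Overview of Main Results

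We write $d:=\dim X$ and measure overparametrization by the *excess*
$$m:=d-N+1 .$$

**Theorem 1.2 (Main Result, informal version).** *Consider a polynomial model of degree $D$ with scalar output and complex weights, and $N$ independent inputs with bounded densities.*

***Case 1: $N\le d$.*** *With high probability over the inputs, every choice of labels can be fitted to exponentially small error in randomized time $(dD)^{O(d/m)}$ times a polynomial (Theorem 3.5). For fixed $\delta>0$ and $N\le(1-\delta)d$, this is polynomial time. Conversely, there are models and labels for which every solution has a weight with at least $(D-1)^{\lfloor d/m\rfloor-1}$ binary digits (Theorem 4.1).*

***Case 2: $N>d$.*** *The problem is NP-hard under randomized reductions, even if $D=3$ and a zero-loss point is promised to exist (Proposition 4.2).*

Thus, the geometric transition of [17] is also a computational one, up to a factor $1-\delta$ that cannot be removed. Complex weights are necessary: with real weights, the problem is NP-hard at every overparametrization ratio (Proposition 4.2).

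We also prove a statement with no randomness in the data. Given any $d$ algebraically independent polynomials and any target values, a $(1-\delta)$-fraction of the values can be matched in polynomial time (Theorem 3.6).

The algorithm starts by fixing the outputs of the model at $d$ auxiliary inputs. It then releases these constraints one at a time. Each release produces a curve in weight space, along which we run a Brownian motion until a residual or a weight becomes tiny. That quantity is then held fixed, and replaces the released constraint.

The logarithms of the weights are local martingales, so pruning tiny weights prevents huge ones. The main step is to show that pruning is rare. Each pruned weight spreads the walk over many more solutions of a square polynomial system, and Bézout's theorem limits the number of those solutions. Hence, nearly every round fits a sample.

Several ingredients have precedents. Brownian motion was applied to value distribution theory by Davis [8] and Carne [7]. Walks that freeze constraints on contact appear in discrepancy theory [15], and exchanging equations one at a time recalls regeneration homotopies [10]. Our discretization is Muller's walk on spheres [19], and we count its steps by an energy argument in the spirit of Binder and Braverman [3].

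## 2 Background

This section fixes the computational setting and collects the classical facts that we use. Throughout, $|\cdot|$ is the maximum norm on $\mathbb C^d$, and $\|q\|$ is the sum of the moduli of the coefficients of a polynomial $q$.

### 2.1 Polynomial models

A *model* is a polynomial $f(x,\theta)$ with integer coefficients in inputs $x=(x_1,\dots,x_n)$ and weights $\theta=(\theta_1,\dots,\theta_p)$, given by an arithmetic circuit. It has *degree* $D\ge2$ and *size* $s$ if the following hold:

- $n$, $p$ and the length of the circuit are at most $s$;
- every gate computes a polynomial of total degree at most $D$ and norm at most $2^s$.

The size can be increased at will, so we use it for the required accuracy as well. Running times count bit operations, and real data are accessed through their binary digits.

We write $f_\theta:=f(\cdot,\theta)$. The neurovariety $X$ is the Zariski closure of $\{f_\theta\mid\theta\in\mathbb C^p\}$. Its dimension $d$ is the generic rank of the differential of $\theta\mapsto f_\theta$, and is supplied to the algorithm.

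Generic degenerate quadrics are a special case. If $X$ is parametrized by $\Phi$, take $f(x,\theta)=\langle x,\Phi(\theta)\rangle$. The mean-squared error is then given by a generic positive semi-definite form of rank $N$.

The only property of the inputs that we need, besides independence, is the following.

**Lemma 2.1.** *Let $x$ be a random point of $[-1,1]^n$ with density at most $2^s$, and let $0<\gamma\le1$. Every complex polynomial $q$ of degree at most $D$ satisfies*
$$\Pr\big(|q(x)|<(\gamma/6)^{nD}\|q\|\big)\le 2^{s+n}nD\gamma .$$

*Proof.* It suffices to prove the bound $nD\gamma$ for uniform $x$. First let $n=1$. With probability at least $1-D\gamma$, the point $x$ has distance at least $\gamma$ from every root $z$. Then $1+|z|\le2+|x-z|\le3|x-z|/\gamma$. Multiplying over the roots gives $|q(x)|\ge(\gamma/3)^D\|q\|$.

In general, substitute the variables one at a time. At each substitution, the largest coefficient shrinks at most by the factor $(\gamma/3)^D$, except with probability $D\gamma$. Initially, the largest coefficient is at least $(D+1)^{-n}\|q\|\ge2^{-nD}\|q\|$. ∎

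### 2.2 Polynomial maps

Let $B\colon\mathbb C^d\to\mathbb C^d$ have components of degree at most $D$, and let $J_B$ be its Jacobian determinant. By Bézout's theorem, each fiber of $B$ contains at most $D^d$ points where $J_B\ne0$.

The next fact is the inverse function theorem with explicit constants. It follows by bounding the first two derivatives of $B$ termwise, and the inverse Jacobian by Cramer's rule.

**Fact 2.2.** *There is an absolute constant $C$ with the following property. Let $M\ge1$ and $\kappa:=\exp(Cd^2DM)$. Suppose that the components of $B$ have norm at most $e^M$, that $|\theta|\le e^{M+3}$, and that $|J_B(\theta)|\ge e^{-M-3}$. Let $U$ be the ball of radius $1/\kappa$ around $\theta$.*

1. *The map $B$ is injective on $U$, and both $B|_U$ and its inverse are $\kappa$-Lipschitz. Moreover, $|B(\theta)|\le\kappa/2$.*
2. *Every point within $\kappa^{-2}$ of $B(\theta)$ has a preimage in $U$. Newton's method started at $\theta$ converges to it quadratically.*
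3. *The function $\log|J_B|$ is $\kappa$-Lipschitz on $U$. So is $\log|h|$, for every $h$ of degree at most $D$ with $\|h\|\le e^M$ and $|h(\theta)|\ge e^{-M}$.*

We also use that a system of polynomial inequalities with rational coefficients in two real variables can be decided in time polynomial in its degree and length [21].

### 2.3 Brownian motion on curves

We refer to [8, 9] for this material. Let $\Gamma$ be a smooth complex algebraic curve, and let $b\colon\Gamma\to\mathbb C$ be a regular function without critical points. Away from finitely many values, $b$ is a finite covering. A planar Brownian motion almost surely avoids these values at positive times. Hence, if started at $b(\theta)$, it has a unique continuous lift $\theta_t$ starting at $\theta\in\Gamma$.

Up to a change of time, the lift is Brownian motion on the smooth compactification of $\Gamma$. If $h$ is holomorphic and does not vanish along the path, then a continuous branch of $\log h(\theta_t)$ is a time-changed planar Brownian motion. In particular, $\log|h(\theta_t)|$ is a local martingale.

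We will use two standard estimates. A nonnegative continuous local martingale $Y_t$ with $Y_0\le c$ satisfies the *maximal inequality*
$$\Pr\big(\sup\nolimits_tY_t\ge r\big)\le c/r .$$
A planar Brownian motion started at distance $\varepsilon$ from a line travels a distance $r$ before hitting the line with probability $O(\varepsilon/r)$.

**Fact 2.3.** *Let $\Omega$ be an open subset of a compact connected Riemann surface, with nonempty boundary consisting of finitely many real-analytic arcs. Let $\nu$ be a finite measure with compact support in $\Omega$. Its Green potential $G$ is the smallest nonnegative superharmonic function on $\Omega$ with $-\Delta G\ge2\pi\nu$. It is harmonic off the support of $\nu$ and tends to zero at $\partial\Omega$. Brownian motion started from $\nu$ leaves $\Omega$ with law $\frac1{2\pi}\partial_nG$ times arc length, where $\partial_n$ is the inward normal derivative.*

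## 3 General Models

We first define and analyze an idealized walk in Sections 3.1 and 3.2. We deduce the main theorems in Section 3.3, and show in Section 3.4 that the walk can be simulated efficiently.

### 3.1 The pruning walk

Let $1\le N\le d$ and $1\le m\le d$. We are given polynomials of degree at most $D$ in $\theta=(\theta_1,\dots,\theta_d)$, namely *guides* $P=(P_1,\dots,P_d)$ and *residuals* $g_1,\dots,g_N$. The residuals and the weights $\theta_1,\dots,\theta_d$ are together called *monitors*. There are at most $2d$ of them.

We are also given a point $\theta^0$ with $P(\theta^0)=0$ and a number $H\ge1$ such that:

- $|\theta^0|$ and the norms of all guides and residuals are at most $e^H$;
- $|J_P(\theta^0)|\ge e^{-H}$, and $|h(\theta^0)|\ge e^{-H}$ for every monitor $h$.

Fix an integer $L\ge3Cd^2DH$. By Fact 2.2, the map $P$ has a local inverse on the polydisc $|z|\le e^{1-L}$ that sends $0$ to $\theta^0$. On its image, every monitor satisfies $e^{-L}\le|h|\le e^L$. Set
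$$E:=\big\lceil(10^6d^3D)^{d/m}\big\rceil,\qquad T:=800d^2L,\qquad
\lambda_h:=\begin{cases}L&\text{if $h$ is a residual,}\\ EL&\text{if $h$ is a weight.}\end{cases}\tag{1}$$
For $a=1,\dots,d$, the *floor* of the monitor $h$ in round $a$ is
$$\varphi_{a,h}:=\exp\big(-(a+1)\lambda_h-U_{a,h}\big),$$
where the $U_{a,h}$ are independent and uniform on $[0,1]$. Finally, let $\omega_c$ be the probability measure on $\mathbb C$ under which $\log|z|$ is uniform on $[c-1,c]$ and $\arg z$ is uniform and independent of $|z|$.

The walk maintains a point $\theta_t$ and a *basis* $B$, which is a $d$-tuple of polynomials.

**Start.** Put $B=P$. Draw $z$ from $\omega_{1-L}^{\otimes d}$ and start at its local preimage under $P$. All monitors are *active*.

**Round $a=1,\dots,d$.** The $a$-th entry of $B$ is $P_a$. Keep the values of the other entries constant. Let the value of $P_a$ follow a fresh planar Brownian motion, and lift it to the resulting curve inside $\{J_B\ne0\}$. Stop at the first of the following events, breaking ties in a fixed order.

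- *Freezing:* an active monitor $h$ reaches $|h|=\varphi_{a,h}$. It becomes *frozen* and replaces $P_a$ in the basis.
- *Timeout:* $|P_a|$ reaches $e^T$. The whole walk ends.

A frozen monitor keeps its value from then on. A frozen residual is a fitted sample, and a frozen weight is pruned. Lemma 3.2 below shows, by induction, that $J_B\ne0$ almost surely at the start of each round. Hence, the walk is well defined.

**Lemma 3.1.** *With probability at least $0.98$, every monitor satisfies $\log|h(\theta_t)|<400d^2\lambda_h$ throughout the walk.*

*Proof.* The process $\log|h(\theta_t)|+(d+2)\lambda_h$ is a continuous local martingale across all rounds. It is nonnegative because of freezing, and it starts at most at $4d\lambda_h$. By the maximal inequality, it reaches $400d^2\lambda_h$ with probability at most $1/(100d)$. Now sum over the monitors. ∎

### 3.2 Counting pruned weights

A *history* $\sigma=(h_1,\dots,h_a)$ is a sequence of distinct monitors, with $0\le a\le d$. Its basis is
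$$B_\sigma:=(h_1,\dots,h_a,P_{a+1},\dots,P_d).$$
Let $\nu_\sigma$ be the law of the position after round $a$, restricted to the event that the first $a$ rounds freeze $h_1,\dots,h_a$ in this order. Its total mass is the probability of that event.

We compare $\nu_\sigma$ with an algebraic measure. Let $\omega_\sigma$ be the product measure on $\mathbb C^d$ whose $j$-th factor is $\omega_{-(j+1)\lambda_{h_j}}$ for $j\le a$, and $\omega_{1-L}$ for $j>a$. Define its pullback by
$$\mu_\sigma(A):=\int\#\{\theta\in A\mid B_\sigma(\theta)=z,\ J_{B_\sigma}(\theta)\ne0\}\,d\omega_\sigma(z).$$
By Bézout's theorem,
$$\mu_\sigma(\mathbb C^d)\le D^d.\tag{2}$$
The following lemma is the core of the paper.

**Lemma 3.2.** *Every history satisfies*
$$\nu_\sigma\le\Lambda_\sigma\,\mu_\sigma,\qquad\text{where}\quad\Lambda_\sigma:=\prod_{h\in\sigma}\frac{2000d^2L}{\lambda_h}.$$

*Proof.* For the empty history, this holds by the choice of the starting point. Assume it for a history $\sigma$ of length $a-1$, and let $\sigma'$ be obtained by appending $h$. Write $b:=P_a$, $\lambda:=\lambda_h$ and $\Lambda:=\Lambda_\sigma$.

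Condition on the floor $\varphi:=\varphi_{a,h}$, which is independent of the earlier rounds. At the start of round $a$, the active monitor $h$ satisfies $\log|h|\ge-a\lambda-1$. Thus, $\nu_\sigma$ is supported where
$$|h|\ge\varphi e^{\lambda-1}.\tag{3}$$

*Reduction to a curve.* Disintegrate $\nu_\sigma$ and $\mu_\sigma$ over the values of the other $d-1$ basis entries, with respect to the corresponding factors of $\omega_\sigma$. These entries and factors are the same for $\sigma$ and $\sigma'$. For almost every value, we obtain a smooth curve inside $\{J_{B_\sigma}\ne0\}$, carrying a starting measure
$$\nu\le\Lambda\,b^*\omega_{1-L}$$
that is supported where (3) holds. Here, the pullback counts all preimages.

On a component where $h$ is constant, $h$ never reaches its floor. Consider any other component, pass to its smooth compactification, and let
$$\Omega:=\{|b|<e^T,\ |h|>\varphi\}.$$
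If the round freezes $h$, then it ends at the first exit from $\Omega$, at a point where $|h|=\varphi$. It therefore suffices to bound the exit law on that part of the boundary.

*A global bound.* Let $G$ be the Green potential of $\nu$ on $\Omega$. The function
$$v:=\Lambda\int\big(T-\log\max\{|b|,|\zeta|\}\big)\,d\omega_{1-L}(\zeta)$$
is nonnegative and superharmonic on $\Omega$, and it satisfies $-\Delta v=2\pi\Lambda\,b^*\omega_{1-L}\ge2\pi\nu$. By Fact 2.3,
$$G\le v\le\Lambda(T+L).$$

*A bound near the floor.* By (3), $G$ is harmonic on $\Omega\cap\{|h|<\varphi e^{\lambda-1}\}$. It tends to zero at $\partial\Omega$. The maximum principle on this region gives
$$G\le\frac{\Lambda(T+L)}{\lambda-1}\,\log\frac{|h|}{\varphi}.$$
Both sides vanish on the boundary arcs where $|h|=\varphi$, so their inward normal derivatives obey the same inequality there. By the Cauchy–Riemann equations, $\partial_n\log|h|$ times arc length equals $|d\arg h|$. Hence, by Fact 2.3, the exit law on these arcs is at most
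$$\frac{\Lambda(T+L)}{\lambda-1}\cdot\frac{|d\arg h|}{2\pi}.$$

The measure $|d\arg h|/2\pi$ is the pullback under $h$ of the uniform measure on the circle of radius $\varphi$. It gives no mass to the finitely many punctures and critical points of $h$. At all other points, $J_{B_{\sigma'}}\ne0$. Averaging over $\varphi$ and over the values of the other basis entries yields
$$\nu_{\sigma'}\le\frac{\Lambda(T+L)}{\lambda-1}\,\mu_{\sigma'}.$$
Finally, $(T+L)/(\lambda-1)\le2000d^2L/\lambda$. ∎

**Lemma 3.3.** *With probability at least $0.99$, fewer than $m$ weights are ever frozen.*

*Proof.* There are at most $2(2d)^d$ histories. A history containing at least $m$ weights has $\Lambda_\sigma\le(2000d^2)^dE^{-m}$. By Lemma 3.2, (2) and (1), these histories have total probability at most
$$2\,(4000d^3D)^dE^{-m}\le2\cdot(0.004)^d<0.01 .\qquad ∎$$

### 3.3 Training in polynomial time

We now assume that the guides, the residuals and $\theta^0$ are defined over $\mathbb Q(i)$, with a common denominator of bit length at most $\ell$. We also assume that the polynomials can be evaluated exactly in time polynomial in $\ell$ and the bit length of the argument. Put
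$$M_0:=400d^2EL,\qquad M:=700d^2DM_0 .$$

**Proposition 3.4.** *There is a randomized algorithm, with running time polynomial in $M$ and $\ell$, that can be coupled with the walk so that the following holds with probability at least $0.94$. For every round that ends by freezing, the algorithm reports the frozen monitor and a point $\hat\theta\in\mathbb Q(i)^d$. This point satisfies $|\hat\theta|\le e^{M+1}$, and $|h(\hat\theta)|\le e^{-L}$ for all monitors $h$ frozen so far.*

The proof is deferred to Section 3.4. We first derive the main theorem.

**Theorem 3.5.** *There is a randomized algorithm with the following property. Let $f$ be a model of degree $D$ and size $s$ whose neurovariety has dimension $d$. Let $1\le N\le d$ and $m=d-N+1$. Let $x_1,\dots,x_N$ be independent random points of $[-1,1]^n$ with densities at most $2^s$.*

*With probability at least $1-2^{-s}$ over these inputs, the following holds for every $y\in\mathbb C^N$ with $|y|\le2^s$. With probability at least $1/2$ over its own random choices, the algorithm returns $\theta\in\mathbb Q(i)^p$ such that*
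$$|f(x_i,\theta)-y_i|\le2^{-s}\qquad\text{for all }i=1,\dots,N.$$
*Its running time is $(dD)^{O(d/m)}s^{O(1)}$.*

*Proof.* *Guides.* Let $R:=100dD$. Draw the coordinates of $\theta^0\in\mathbb Z^p$ and of auxiliary inputs $x'_1,\dots,x'_d\in\mathbb Z^n$ uniformly from $\{1,\dots,R\}$.

For generic $\theta$, the polynomials $\partial f_\theta/\partial\theta_j$ span a space of dimension $d$. Hence, some $d\times d$ minor of the matrix $\big(\partial f(x'_a,\theta)/\partial\theta_j\big)_{a,j}$ is a nonzero polynomial in $(x',\theta)$, of degree at most $dD$. By the Schwartz–Zippel lemma, the matrix has rank $d$ at the chosen point with probability at least $0.99$.

Select $d$ independent columns and fix all other weights at their initial values. In the remaining weights, define
$$P_a(\theta):=f(x'_a,\theta)-f(x'_a,\theta^0).$$
The number $J_P(\theta^0)$ is a nonzero integer.

*Residuals.* Round each $x_i$ to a point $\hat x_i\in[-1,1]^n$ with $b$ binary digits, where $b$ is fixed below. Round $y$ to a vector $\hat y$ with entries in $2^{-s-2}\mathbb Z[i]$. There are at most $2^{(4s+8)N}$ possible vectors $\hat y$. Choose $y'_i\in\{\hat y_i,\ \hat y_i+2^{-s-2}\}$ so that
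$$g_i(\theta):=f(\hat x_i,\theta)-y'_i$$
satisfies $|g_i(\theta^0)|\ge2^{-s-3}$. The assumptions of Section 3.1 then hold with some $H=O(s+D\log R)$ that depends neither on the data nor on $b$.

*Parameters.* Let
$$\alpha:=\frac{2^{-(4s+8)N-s}}{10N},\qquad\gamma:=\frac{\alpha}{2^{s+n}nD}.$$
Choose $L\ge3Cd^2DH$, polynomial in $s$ and $D$, such that $e^L\ge2^{s+1}R^D$ and $2e^{-L}\le(\gamma/6)^{nD}$. This determines $M$.

Every polynomial $q$ of degree at most $D$ satisfies $|q(x_i)-q(\hat x_i)|\le D2^{-b}\|q\|$. Hence, we can choose $b=O(DM)$ with two properties. First, by Lemma 2.1, every fixed $q$ satisfies
$$\Pr\big(|q(\hat x_i)|<e^{-L}\|q\|\big)\le\alpha.\tag{4}$$
Second, $|f(x_i,\theta)-f(\hat x_i,\theta)|\le2^{-s-2}$ whenever $|\theta|\le e^{M+1}$.

We run the algorithm of Proposition 3.4, and return its point as soon as all residuals are frozen. The running time is as claimed. If the simulation succeeds, the error has four contributions, each at most $2^{-s-2}$: rounding $x_i$, rounding $y_i$, shifting $\hat y_i$, and $|g_i(\hat\theta)|$. It remains to show that the walk is likely to freeze all residuals.

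*Timeouts.* Fix $\hat y$. For each $i$, consider the walk in which $g_i$ is omitted from the monitors, with the same parameters and the same random choices. It is independent of $x_i$, and it agrees with the original walk for as long as $g_i$ is active.

Let $\mathcal B$ be the event that, for some $i$, the walk without $g_i$ times out at a point $\theta$ with $|f_\theta(\hat x_i)|<e^{-L}\|f_\theta\|$. By independence and (4), we have $\Pr(\mathcal B)\le N\alpha$. By Markov's inequality,
$$\Pr(\mathcal B\mid x_1,\dots,x_N)\le0.1$$
outside a set of inputs of probability at most $10N\alpha$. Taking a union over all $\hat y$, this bound holds for all labels at once, outside a set of inputs of probability at most $2^{-s}$. Fix inputs outside that set.

Suppose that $\mathcal B$ does not occur, and that the original walk times out at $\theta$ while some $g_i$ is active. Since $|P_a(\theta)|=e^T$, we have
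$$\|f_\theta\|\ge R^{-D}(e^T-e^L)\ge e^{T-2L}.$$
Consequently,
$$|g_i(\theta)|\ge e^{T-3L}-e^L\ge e^{400d^2L}.$$
This is impossible on the event of Lemma 3.1.

*Conclusion.* Assume that the events of Lemmata 3.1 and 3.3 occur and that $\mathcal B$ does not. If some residual were never frozen, there would be no timeout, so all $d$ rounds would freeze a monitor. At least $d-(N-1)=m$ of these monitors would be weights, a contradiction. The total failure probability is at most
$$0.01+0.02+0.01+0.1+0.06<1/2.\qquad ∎$$

The same walk applies to fixed systems of equations. For a polynomial map, degree and size are defined as in Section 2.1.

**Theorem 3.6.** *Let $F_1,\dots,F_d\in\mathbb Z[\theta_1,\dots,\theta_p]$ be algebraically independent, of degree $D$ and size $s$. Let $y\in\mathbb C^d$ satisfy $|y|\le2^s$, and let $1\le m\le d$. In time $(dD)^{O(d/m)}s^{O(1)}$, and with probability at least $1/2$, one can compute $\theta\in\mathbb Q(i)^p$ such that $|F_a(\theta)-y_a|\le2^{-s}$ for at least $d-m+1$ indices $a$.*

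*Proof.* The Jacobian of $F$ has generic rank $d$. Choose $\theta^0$, the $d$ free weights and the modified targets $y'_a$ as in the previous proof. Put $P_a:=F_a-F_a(\theta^0)$ and $g_a:=F_a-y'_a$. Take $L$ polynomial in $s$ and $D$, with $L\ge3Cd^2DH$ and $L\ge s+2$.

The difference $g_a-P_a$ is the constant $g_a(\theta^0)$. So a timeout in round $a$ forces $|g_a|\ge e^T-e^L$, which is impossible on the event of Lemma 3.1. On that event, $d$ monitors are frozen. On the event of Lemma 3.3, at most $m-1$ of them are weights. Now apply Proposition 3.4. ∎

In particular, Theorem 3.6 covers models with vector outputs, on any rational dataset for which the outputs are algebraically independent functions of the weights.

### 3.4 Simulating the walk

We first show that the walk keeps an exponentially small, but controlled, distance from the ramification loci $\{J_B=0\}$.

**Lemma 3.7.** *With probability at least $0.96$, the bounds $|\theta_t|\le e^M$ and $|J_B(\theta_t)|\ge e^{-M}$ hold throughout the walk. At each freezing, they hold for both the old and the new basis.*

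*Proof.* By Lemma 3.1, the walk stays in the polydisc $\{|\theta|<e^{M_0}\}$ with probability at least $0.98$. This polydisc has volume at most $e^{3dM_0}$.

Each factor of $\omega_\sigma$ has Lebesgue density at most $e^{2M_0}$. By change of variables, $\mu_\sigma$ has density at most $e^{2dM_0}|J_{B_\sigma}|^2$. Moreover,
$$\sum_\sigma\Lambda_\sigma\le2(4000d^3)^d\le e^{dM_0}.$$
Consider the event that, at the start or at some freezing, the walk lies in the polydisc and the new basis has $|J_B|<e^{-4dM_0}$. By Lemma 3.2, its probability is at most $e^{(1+2+3-8)dM_0}<0.01$.

On the polydisc, we have $|J_B|\le e^{3dDM_0}$. Thus, within a round, the process $3dDM_0-\log|J_B(\theta_t)|$, stopped on leaving the polydisc, is a nonnegative local martingale. If it starts at most at $7dDM_0$, then it reaches $M$ with probability at most $1/(100d)$. Summing over the rounds completes the proof. ∎

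Since the Jacobian may be exponentially small, ordinary Newton continuation could require exponentially many steps. We instead take steps comparable to the largest available disc, using Taylor expansions of high order.

*Proof of Proposition 3.4.* Let $\kappa=\exp(Cd^2DM)$ as in Fact 2.2, and define tolerances
$$\eta_a:=\kappa^{-9(d+2-a)},\qquad\beta_a:=\kappa^{-5}\eta_a .$$
Their logarithms are polynomially bounded. In round $a$, the *slack* of an active monitor is $u_h:=\log(|h|/\varphi_{a,h})$. At the start of the round, all slacks are at least $1$.

**Step 1: a small slack predicts the end of the round.** We claim that, with probability at least $0.99$, the following holds for all $a$ and $h$:

> (∗) If $u_h$ reaches $2\eta_a$ during round $a$, then the round ends by freezing $h$. From the first such time until the end of the round, the value of $h$ stays within $\kappa\eta_a$ of its value at that time.

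Consider the time at which the round would end if $h$ were ignored. The minimum of $\log|h|$ up to that time is independent of $U_{a,h}$. So the minimum of $u_h$ lies in $[0,2\eta_a]$ with probability at most $2\eta_a$. Outside this event, the first assertion holds.

Once $u_h=2\eta_a$, the probability that $\log h$ travels a distance $\kappa\eta_a/2$ before $u_h$ vanishes is $O(1/\kappa)$, by Section 2.3. Since $|h|\le1$ at that time, this gives the second assertion. Summing over at most $2d^2$ pairs $(a,h)$ proves the claim.

**Step 2: choosing a radius.** Fix a round $a$ with basis $B$, and drop the index from $\eta_a$ and $\beta_a$. Let
$$\Omega:=\{\theta\mid|\theta|<e^{M+3},\ |J_B(\theta)|>e^{-M-3},\ \text{all slacks are positive}\}.$$
For $\theta\in\Omega$, let $\psi$ be the local solution of
$$B(\psi(z))=B(\theta)+z\,\mathbf e_a,\qquad\psi(0)=\theta,\tag{5}$$
where $\mathbf e_a$ is the $a$-th unit vector. Let $\rho(\theta)$ be the radius of the largest open disc around $0$ on which $\psi$ is holomorphic with values in $\Omega$.

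Call $\theta$ *interior* if $|\theta|\le e^M$, $|J_B(\theta)|\ge e^{-M}$, and all slacks are at least $\eta$. By Fact 2.2, we always have $\rho\le\kappa$, and interior points have $\rho\ge\eta\kappa^{-3}$.

The algorithm allows $I$ steps per round, where $I$ is a polynomial fixed in Step 3. Put $\beta':=\beta/(2I)$. It holds a point $\hat\theta\in\mathbb Q(i)^d$ that tracks the true position $\theta$, in the sense that
$$|\hat\theta-\theta|\le1/\kappa,\qquad|B(\hat\theta)-B(\theta)|\le2\beta.\tag{6}$$
It computes the Taylor polynomial $\hat\psi$ of the solution of (5) through $\hat\theta$, to a sufficiently large order $O(\log(\kappa/\beta'))$.

This can be done exactly in polynomial time. Each coefficient is obtained from the earlier ones by solving a linear system, and derivatives and compositions are computed by interpolation. The coefficients have polynomial bit length. Indeed, repeated differentiation of (5) expresses the $j$-th derivative as a polynomial in $\hat\theta$, of degree $O(jdD)$ and with coefficients of polynomial bit length, divided by $J_B(\hat\theta)^{2j-1}$.

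A radius $r$ *passes* if, for all $|z|\le r$ and all active $h$,
$$|\hat\psi(z)|\le e^{M+2},\qquad|J_B(\hat\psi(z))|\ge e^{-M-2},\qquad u_h(\hat\psi(z))\ge\eta/4,$$
$$|B(\hat\psi(z))-B(\hat\theta)-z\,\mathbf e_a|\le\beta'.$$
We round the thresholds on these moduli to rationals, with relative error at most $\beta$ and in the stricter direction. The test then concerns polynomial inequalities in two real variables, so it is decided in polynomial time.

Assume that $\theta$ is interior and that (6) holds. We show two properties of the test.

*A passing radius is at most $\rho(\theta)$.* Apply Fact 2.2 at each point $\hat\psi(z)$. It gives a solution of the first equation in (5) within $3\kappa\beta$ of $\hat\psi(z)$, unique within distance $1/\kappa$. By uniqueness, this solution is holomorphic in $z$ and equals $\theta$ at $z=0$. The slacks and $\log|J_B|$ change by at most $3\kappa^2\beta<\eta/8$. So the solution lies in $\Omega$.

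*Every radius up to $\rho(\theta)/100$ passes.* Consider the disc $|z|\le\rho(\theta)/50$. There, the Schwarz lemma gives $|\psi|\le e^{M+1}$. The functions $\log|J_B(\psi)|+M+3$ and $u_h(\psi)$ are positive and harmonic for $|z|<\rho(\theta)$. So Harnack's inequality gives $|J_B(\psi)|\ge e^{-M-1}$ and $u_h(\psi)\ge\eta/2$ on the smaller disc. By Fact 2.2, the solution through $\hat\theta$ exists on this disc and stays within $2\kappa\beta$ of $\psi$. By Cauchy's estimates, $\hat\psi$ approximates it to within $\beta'/(2\kappa)$ on the disc of half the radius. All conditions of the test follow.

The algorithm tests the polynomially many powers of two between $\eta\kappa^{-4}$ and $\kappa$. It takes $r$ to be half the largest one that passes. Hence,
$$\rho(\theta)/400\le r\le\rho(\theta)/2.\tag{7}$$

**Step 3: moving, and counting the moves.** Run the true Brownian motion until the value of $P_a$ has moved by $r$. For this purpose, we continue the motion past a timeout if necessary. The displacement $z$ is uniform on the circle $|z|=r$, conditionally on the past. The new position is $\psi(z)$, and no floor has been reached on the way.

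The algorithm draws polynomially many digits of $\arg z/2\pi$, which defines the coupling. It replaces $\hat\theta$ by an approximation of $\hat\psi(z)$ of accuracy $\beta'/\kappa$. The error $|B(\hat\theta)-B(\theta)|$ grows by at most $2\beta'$. If it is at most $\beta$ at the start of the round, then (6) persists for $I$ steps from interior points.

To count the steps, write $\rho=\rho(\theta)$ and $\rho'=\rho(\psi(z))$. By maximality of $\rho$, there is a point $z^*$ with $|z^*|=\rho$ near which $\psi$ has no holomorphic continuation with values in $\Omega$. Therefore,
$$\rho/2\le\rho'\le|z-z^*|\le2\kappa .$$
Put $Y:=\log(2\kappa/\rho)$ and $Y':=\log(2\kappa/\rho')$. We obtain
$$Y+1\ \ge\ Y'\ \ge\ Y-\log|1-z/z^*|\ \ge\ 0 .$$
On the circle $|z|=r$, the function $\log|1-z/z^*|$ has mean zero. By (7), its mean square is
$$\frac12\sum_{j\ge1}\frac{(r/\rho)^{2j}}{j^2}\ge c:=\frac1{2\cdot400^2}.$$
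Hence, each step from an interior point increases the conditional expectation of $Y^2$ by at least $c$.

At interior points, $Y\le Y_{\max}:=\log(2\kappa^4/\eta)$. By optional stopping, the expected number of consecutive steps from interior points, truncated at $I$, is at most $(Y_{\max}+1)^2/c$. Choose $I\ge100d(Y_{\max}+1)^2/c$. Then the probability that some round makes $I$ such steps is at most $0.01$.

**Step 4: ending a round.** Before each step, the algorithm computes the slacks at $\hat\theta$ to accuracy $\eta/10$. If one of them is below $3\eta/2$, it reports that monitor $h$ and the point $\hat\theta$, and begins the next round. In this case, the true slack of $h$ is below $2\eta$. Otherwise, all true slacks are at least $\eta$. The algorithm aborts if it exhausts its steps, if $J_B(\hat\theta)=0$, or if no radius passes. Its running time is thus always polynomial.

Assume that the events of Lemma 3.7 and Step 1 occur, and that the exceptional event of Step 3 does not. This has probability at least $0.94$. Consider a round that ends by freezing. All positions from which the algorithm steps are interior, so it eventually reports a monitor $h$, at a true position $\theta$. By (∗), this is the monitor that the walk freezes.

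Let $\theta^+$ be the true endpoint of the round, and let $B'$ be the new basis. By (∗), the values of $B'$ along the path from $\theta$ to $\theta^+$ stay within $2\kappa\eta_a$ of $B'(\theta^+)$. Fact 2.2 applies to $B'$ at $\theta^+$. By continuity, this part of the path cannot leave the ball of radius $1/\kappa$ around $\theta^+$, and so $|\theta-\theta^+|\le2\kappa^2\eta_a$. Consequently,
$$|\hat\theta-\theta^+|\le3\kappa^2\eta_a,\qquad|B'(\hat\theta)-B'(\theta^+)|\le\kappa^4\eta_a=\beta_{a+1}.$$
This is the accuracy required at the start of the next round. For the first round, it is obtained by Newton's method from $\theta^0$.

Finally, every frozen monitor has modulus at most $e^{-2L}$ at $\theta^+$, and hence at most $e^{-L}$ at $\hat\theta$. Also, $|\hat\theta|\le e^{M+1}$. ∎

## 4 Case Studies

We first apply Theorem 3.5 to standard models. We then give examples showing that its running time and hypotheses cannot be substantially improved.

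### 4.1 Polynomial Networks and Tensors

Consider a shallow network of width $w$ with a monomial activation of degree $r\ge5$:
$$f(x,\theta)=\sum_{j=1}^wa_j\langle v_j,x\rangle^r .$$
By the Alexander–Hirschowitz theorem [1], its neurovariety has dimension $d=\min\{wn,\binom{n+r-1}{r}\}$. Suppose that the first term is the smaller one. Then generic labels require width at least $N/n$. Theorem 3.5 fits all labels in polynomial time at width $(1+\delta)N/n$, for any fixed $\delta>0$.

A multilayer perceptron with $\ell$ layers and an activation of degree $r\ge2$ has $D=O(r^\ell)$. For fixed $r$, training on $(1-\delta)\dim X$ samples thus takes polynomial time up to logarithmic depth. Biases, skip connections and weight sharing are all allowed, and the same reasoning proves the claim of Example 1.1.

Similarly, let $X$ be the variety of tensors of a fixed order and of bounded border rank. Given arbitrary values for $(1-\delta)\dim X$ random linear measurements, Theorem 3.5 finds in polynomial time a complex tensor of the prescribed rank that matches them to exponentially small error, together with its decomposition.

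### 4.2 Triangular Models

The next result is unconditional, since it bounds the length of the output.

**Theorem 4.1.** *Let $D\ge3$, $1\le m\le d$ and $N=d-m+1$. There are a model of degree $D$, of size polynomial in $d$ and $D$, with $\dim X=d$, and integer labels of polynomial bit length, with the following property. For independent uniform inputs, with probability at least $0.99$, every $\theta$ with $|f(x_i,\theta)-y_i|\le1$ for all $i$ satisfies*
$$\log_2|\theta|\ge(D-1)^{\lfloor d/m\rfloor-1}.$$

*Proof.* Put $q:=D-1$. Split $\{1,\dots,d\}$ into $m$ intervals of length at least $\lfloor d/m\rfloor$, and call the first index of each interval its *head*. Define
$$\Phi_j(\theta):=\begin{cases}\theta_j&\text{if $j$ is a head,}\\ \theta_j-\theta_{j-1}^{\,q}&\text{otherwise,}\end{cases}\qquad f(x,\theta):=\langle x,\Phi(\theta)\rangle .$$
Since $\Phi$ is an automorphism of $\mathbb C^d$, we have $\dim X=d$.

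Let $A$ be the $N\times N$ matrix whose $i$-th row consists of the non-head coordinates of $x_i$, followed by $-1$. Its determinant is a nonzero integer polynomial in the inputs. By Lemma 2.1 and Cramer's rule, there is an integer $c\ge1$ of polynomial bit length such that $A^{-1}$ has operator norm at most $c$, with respect to $|\cdot|$, with probability at least $0.99$. Let all labels equal $Y:=64c^2d^2$.

Suppose that $\theta$ has errors at most $1$. Let $w$ be the largest modulus of a head coordinate of $\theta$, and let $Z:=\max\{Y,|\Phi(\theta)|\}$. The matrix $A$ sends the vector formed by the non-head coordinates of $\Phi(\theta)$ and by $Y$ to a vector of norm at most $1+dw$. Hence, $Z\le c(1+dw)$. Since $Z\ge Y$, it follows that $w\ge Z/(2cd)$ and $w^2\ge16Z$. In particular, $w\ge4$.

Now follow the interval whose head has modulus $w$. Inductively, all its coordinates have modulus at least $w$, and
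$$|\theta_j|\ge|\theta_{j-1}|^q-Z\ge\tfrac12|\theta_{j-1}|^q .$$
Thus, $|\theta_j|/2\ge(|\theta_{j-1}|/2)^q$. Iterating $\lfloor d/m\rfloor-1$ times from $w/2\ge2$ proves the claim. ∎

For $D\ge3$ with $D\ge d^{\,\varepsilon}$, where $\varepsilon>0$ is fixed, Theorems 3.5 and 4.1 determine the worst-case cost of training as $D^{\Theta(d/m)}$, up to polynomial factors. At $N=d$, the output alone can have exponential length.

### 4.3 Underparametrized and Real Models

**Proposition 4.2.** *Consider the problem of fitting labels to accuracy $2^{-s}$ on independent uniform inputs, under the promise that a zero-loss point exists. It is NP-hard under randomized reductions in each of the following cases:*

1. *the weights are complex, $D=3$, and $N>d$;*
2. *the weights must be real, $D=4$, and $N/d$ is arbitrarily small.*

*Proof.* We reduce from Partition, which asks for signs $\theta_j=\pm1$ with $\sum_{j=1}^kc_j\theta_j=0$, for given integers $c_j$. Suppose that $\theta\in\mathbb C^k$ satisfies
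$$|\theta_j^2-1|\le\varepsilon\ \text{ for all }j,\qquad\Big|\sum_jc_j\theta_j\Big|\le\varepsilon,\qquad\text{where }\varepsilon<\Big(1+\sum_j|c_j|\Big)^{-1}.\tag{8}$$
Then each $\theta_j$ is within $\varepsilon$ of a sign, and these signs solve the instance. In both reductions, all labels are zero.

For the first case, take
$$f=\sum_{j=1}^kx_j(\theta_j^2-1)+x_{k+1}\sum_{j=1}^kc_j\theta_j,$$
so that $d=k$. By Lemma 2.1, with probability at least $0.99$, the matrix of the first $d+1$ inputs has an inverse of norm at most $2^{\mathrm{poly}(d)}$. So errors below $2^{-s}$ imply (8), for a polynomially large $s$.

For the second case, add weights $\theta'\in\mathbb R^n$ and take
$$f=\sum_j(\theta_j^2-1)^2+\Big(\sum_jc_j\theta_j\Big)^2+\langle x,\theta'\rangle^2 .$$
Here, $d\ge n$ can be made as large as we like. Over the reals, a small value at a single input implies (8).

In both cases, a solution of the Partition instance gives a zero-loss point. ∎

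## 5 Conclusion

We have shown that, over the complex numbers, the dimension of the neurovariety governs the cost of training. Every polynomial model of polynomially bounded degree with scalar output can be fitted to $(1-\delta)\dim X$ random samples with arbitrary labels in polynomial time. The worst-case cost grows exponentially in $d/m$ as the number of samples approaches $\dim X$, and the problem is NP-hard beyond that point. The proof requires no knowledge of the critical points or singularities of $X$.

The result has three limitations. First, our algorithm is not gradient descent, and we have made no attempt to optimize its polynomial running time. Second, for bounded degree there is a gap between the upper bound $d^{O(d/m)}$ and the lower bound $2^{\Omega(d/m)}$. Third, Proposition 4.2 rules out an equally general theorem for real weights, unless NP = RP. It remains open which real architectures admit efficient training at every ratio $N/\dim X<1$, and whether the walk extends to non-polynomial activations.
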